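# An Elementary Proof of the Alignment Condition for Polarized Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polarization turns many copies of a channel into synthesized channels, most of which are nearly perfect or nearly useless. Renes, Sutter and Hassani found a condition, checkable at any fixed level of the polarization tree, under which every index that is useless for one channel is also useless for another. Their condition involves a quantum counterpart of the second channel, and their proof relies on an uncertainty relation.

We prove their theorem, at every level and for arbitrary binary-input discrete memoryless channels, without using any theorem of quantum information theory. An induction on matrix entries shows that the condition simply compares a Bhattacharyya parameter with an error probability. Scalar inequalities then carry this comparison down the tree.

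## I. Introduction

Arıkan's polar transform [1] converts $n$ copies of a binary-input discrete memoryless channel (DMC) $\mathsf W$ into $n$ synthesized channels. The indices of the reliable ones form a set $\mathcal D(\mathsf W)$, and those of the very noisy ones form a set $\mathcal R(\mathsf W)$. When one code must serve two channels, as in wiretap or broadcast coding, it matters whether their sets are *aligned*, that is, nested.

Renes, Sutter and Hassani [2, Thm. III.10] gave a sufficient condition for $\mathcal R(\mathsf W)\subseteq\mathcal R(\mathsf V)$ in terms of a channel $\mathsf V^{\mathsf c}$ with quantum outputs, called the *counterpart* of $\mathsf V$. Their proof uses an $n$-copy entangled state and results on quantum polar codes [3, 4] to compare synthesized counterparts with counterparts of synthesized channels. It then applies Uhlmann's theorem, monotonicity of the fidelity, and the quantum fidelity recursion of [5]. They remark that they know of no purely classical proof.

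The closest later work is Renes's theory of channel duality [6]. It shows that, for symmetric channels, taking counterparts exchanges the two polarization steps. For such channels, our Proposition III.3 follows from [6, Prop. 3 and Cor. 2]. That route rests on Uhlmann's theorem and on the uniqueness of Stinespring dilations. The rank-one block form of the counterpart, and the persistence of such a form under polarization, were also observed by Renes [6, Sec. 3.2], [7, Sec. 3]. Rengaswamy and Pfister [8] derived duality relations for the binary symmetric channel by direct calculation.

On the classical side, comparison with erasure channels from a fixed level onwards was used by Hassani, Korada and Urbanke [9]. Wu and Siegel [10] gave an alignment condition for erasure channels and general symmetric channels. The evolution of the variational distance under polarization was studied by Alsan [11, Chap. 5] and by Shuval and Tal [12].

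**Contributions.** We give a self-contained proof of the alignment theorem (Theorem III.4). The new ingredient is a formula for the matrix entries of the counterpart that keeps exactly the same form under both polarization steps (Definition III.2). It removes the need for purifications, degrading maps and channel equivalences. The only fidelity we evaluate is that of two rank-one matrices, and every inequality in the proof is between real numbers. No symmetry is assumed, and all blocklengths are covered.

**Structure.** Section II collects the definitions, and Section III contains the proof. Section IV, which the proof does not need, uses the same method to relax the condition.

**Notation.** Bits are added modulo 2, and $\bar b$ is the bitwise complement of a string $b$. The indicator of a statement $A$ is $\mathbf 1[A]$, and $\|\cdot\|_{\rm tr}$ is the trace norm. All DMCs have input alphabet $\{0,1\}$ and a finite output alphabet. For a DMC $\mathsf W$ we put

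$$
Z(\mathsf W)=\sum_y\sqrt{\mathsf W(y|0)\mathsf W(y|1)},\qquad
\delta(\mathsf W)=\frac12\sum_y\big|\mathsf W(y|0)-\mathsf W(y|1)\big|,
$$

$$
e(\mathsf W)=1-\delta(\mathsf W)=\sum_y\min\{\mathsf W(y|0),\mathsf W(y|1)\}.
$$

These are the Bhattacharyya parameter, the variational distance, and twice the optimal error probability for a uniform input. Comparing the minimum, geometric mean and arithmetic mean term by term gives $0\le e(\mathsf W)\le Z(\mathsf W)\le1$.

## II. Preliminaries

One polarization step splits a DMC $\mathsf W$ into the two channels

$$
\begin{aligned}
\mathsf W_0(y_1,y_2|u)&=\tfrac12\sum_x \mathsf W(y_1|u+x)\,\mathsf W(y_2|x),\\
\mathsf W_1(y_1,y_2,u|x)&=\tfrac12\,\mathsf W(y_1|u+x)\,\mathsf W(y_2|x).
\end{aligned}\tag{1}
$$

The rule $\mathsf W_{bj}=(\mathsf W_b)_j$ defines $\mathsf W_b$ for every binary string $b$. For $n=2^\ell$ we identify the $n$ indices with the strings of length $\ell$. The polarized sets are

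$$
\mathcal D_\varepsilon^n(\mathsf W)=\{d\in\{0,1\}^\ell: Z(\mathsf W_d)\le\varepsilon\},\qquad
\mathcal R_\varepsilon^n(\mathsf W)=\{d\in\{0,1\}^\ell: Z(\mathsf W_d)\ge1-\varepsilon\}.
$$

The following definitions are needed to state the condition of [2]. A *classical-quantum (cq) channel* $\mathsf Q$ is a pair $\mathsf Q(0),\mathsf Q(1)$ of positive semidefinite matrices of trace one. Its *fidelity* is $F(\mathsf Q)=\|\sqrt{\mathsf Q(0)}\sqrt{\mathsf Q(1)}\|_{\rm tr}$, and it splits into

$$
\mathsf Q_0(s)=\tfrac12\sum_{r\in\{0,1\}}\mathsf Q(r)\otimes\mathsf Q(r+s),\qquad
\mathsf Q_1(s)=\tfrac12\bigoplus_{r\in\{0,1\}}\mathsf Q(r+s)\otimes\mathsf Q(s).\tag{2}
$$

A DMC corresponds to a pair of diagonal matrices. In that case (2) reduces to (1), and $F=Z$.

The counterpart $\mathsf V^{\mathsf c}$ of a DMC $\mathsf V$ is defined in [2] by tracing out the first factor of the vector $\sum_{x,y}(-1)^{sx}\sqrt{\mathsf V(y|x)/2}\,|y\rangle|y\rangle|x\rangle$. In other words, it is the cq channel with entries

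$$
\mathsf V^{\mathsf c}(s)_{(y,x),(y',x')}=\tfrac12\sqrt{\mathsf V(y|x)\mathsf V(y'|x')}\;(-1)^{s(x+x')}\,\mathbf 1[y=y'].\tag{3}
$$

## III. Proof of the Alignment Condition

The argument has two parts. We first show that the inequality $Z(\mathsf W)\le e(\mathsf V)$ survives polarization. We then show that the condition of [2] is this very inequality, imposed at each node of one level of the tree.

Let $f_0(z)=1-(1-z)^2$ and $f_1(z)=z^2$. Both functions are increasing on $[0,1]$. In the next proposition, the bounds on $Z$ and their proof are Arıkan's [1, Prop. 5]; for the bounds on $e$, compare [11, 12].

**Proposition III.1 (One polarization step).** *For every DMC $\mathsf W$ we have $Z(\mathsf W_0)\le f_0(Z(\mathsf W))$, $Z(\mathsf W_1)=f_1(Z(\mathsf W))$, and $e(\mathsf W_j)\ge f_j(e(\mathsf W))$ for $j=0,1$. Consequently, $Z(\mathsf W)\le e(\mathsf V)$ implies $Z(\mathsf W_j)\le e(\mathsf V_j)$ for $j=0,1$.*

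*Proof.* Fix $y_1,y_2$ and write $p_i=\mathsf W(y_i|0)$ and $q_i=\mathsf W(y_i|1)$. The transition probabilities (1) are as follows.

| Channel and output | Input $0$ | Input $1$ |
|---|---|---|
| $\mathsf W_0$ at $(y_1,y_2)$ | $\frac12(p_1p_2+q_1q_2)$ | $\frac12(q_1p_2+p_1q_2)$ |
| $\mathsf W_1$ at $(y_1,y_2,0)$ | $\frac12p_1p_2$ | $\frac12q_1q_2$ |
| $\mathsf W_1$ at $(y_1,y_2,1)$ | $\frac12q_1p_2$ | $\frac12p_1q_2$ |

The entries of the first row differ by $\frac12(p_1-q_1)(p_2-q_2)$. Each of the other two rows has minimum at least $\frac12\min\{p_1,q_1\}\min\{p_2,q_2\}$ and geometric mean $\frac12\sqrt{p_1q_1p_2q_2}$. Summing over $y_1,y_2$ gives

$$
\delta(\mathsf W_0)=\delta(\mathsf W)^2,\qquad e(\mathsf W_1)\ge e(\mathsf W)^2,\qquad Z(\mathsf W_1)=Z(\mathsf W)^2.
$$

The first of these says that $e(\mathsf W_0)=f_0(e(\mathsf W))$.

To bound $Z(\mathsf W_0)$, put $A=\sqrt{p_1q_1}\,\frac{p_2+q_2}2$, $B=\frac{p_1+q_1}2\sqrt{p_2q_2}$ and $C=\sqrt{p_1q_1p_2q_2}$. Then $A,B\ge C$, and the product of the entries of the first row is

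$$
A^2+B^2-C^2=(A+B-C)^2-2(A-C)(B-C)\le(A+B-C)^2.
$$

Taking square roots and summing gives $Z(\mathsf W_0)\le2Z(\mathsf W)-Z(\mathsf W)^2$.

Finally, if $Z(\mathsf W)\le e(\mathsf V)$, then $Z(\mathsf W_j)\le f_j(Z(\mathsf W))\le f_j(e(\mathsf V))\le e(\mathsf V_j)$. ∎

### A. Fidelity of the synthesized counterparts

In (3), the input of $\mathsf V$ determines a sign and the output determines a block. The next definition records this pattern on an arbitrary sample space. For a function such as $X$ on that space, we write $X$ for its value at the row index $\omega$ and $X'$ for its value at the column index $\omega'$.

**Definition III.2 (Matched pair).** A DMC $\mathsf V$ and a cq channel $\mathsf Q$ are *matched* if the set $\Omega$ indexing the rows and columns of $\mathsf Q$ carries a real unit vector $a$ and functions $X,Y,T$, with $X$ binary, such that:

1. Under the distribution $\mathbb P(\omega)=a(\omega)^2$, we have $\mathbb P[X=x,Y=y]=\frac12\mathsf V(y|x)$, and $T$ is independent of $(X,Y)$.
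2. For $s=0,1$,

$$
\mathsf Q(s)_{\omega,\omega'}=a\,a'\,(-1)^{s(X+X')}\,\mathbf 1[Y=Y',\,T=T'].\tag{4}
$$

The variable $T$ serves only to store the labels $r$ of the direct sums in (2).

**Proposition III.3 (The fidelity is a variational distance).** *For every DMC $\mathsf V$ and every binary string $b$,*

$$
F\big((\mathsf V^{\mathsf c})_{\bar b}\big)=\delta(\mathsf V_b).
$$

*Proof.* We first show by induction that $\mathsf V_b$ and $(\mathsf V^{\mathsf c})_{\bar b}$ are matched. For the empty string this is (3), with $a(y,x)=\sqrt{\mathsf V(y|x)/2}$, $X=x$, $Y=y$ and $T$ constant. It remains to show that if any pair $(\mathsf V,\mathsf Q)$ is matched, then so are $(\mathsf V_1,\mathsf Q_0)$ and $(\mathsf V_0,\mathsf Q_1)$.

Take two independent copies of $\Omega$, marked by subscripts 1 and 2, and put $U=X_1+X_2$. Then

$$
\mathbb P[U=u,\,X_2=x,\,Y_1=y_1,\,Y_2=y_2]=\tfrac14\mathsf V(y_1|u+x)\,\mathsf V(y_2|x).
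$$

By (1), $\mathsf V_1$ is therefore the channel from $X_2$ to $(Y_1,Y_2,U)$, and $\mathsf V_0$ is the channel from $U$ to $(Y_1,Y_2)$. Both inputs are uniform, and $(T_1,T_2)$ is independent of $(X_1,X_2,Y_1,Y_2)$. This will give property 1 in both cases below.

By (4), the entries of $\mathsf Q(s_1)\otimes\mathsf Q(s_2)$ are

$$
K\,(-1)^{s_1(X_1+X_1')+s_2(X_2+X_2')},\qquad
K=a_1a_2a_1'a_2'\;\mathbf 1[Y_i=Y_i',\ T_i=T_i'\text{ for }i=1,2].
$$

Substituting into (2), we find that $\mathsf Q_0(s)$ has entries

$$
K\,(-1)^{s(X_2+X_2')}\cdot\tfrac12\sum_r(-1)^{r(U+U')}=K\,(-1)^{s(X_2+X_2')}\,\mathbf 1[U=U'].
$$

This is (4) on $\Omega^2$, with

$$
a=a_1a_2,\qquad X=X_2,\qquad Y=(Y_1,Y_2,U),\qquad T=(T_1,T_2).
$$

Hence $(\mathsf V_1,\mathsf Q_0)$ is matched. Likewise, $\mathsf Q_1(s)$ has entries

$$
\tfrac12K\,(-1)^{rX_1+r'X_1'}\,(-1)^{s(U+U')}\,\mathbf 1[r=r'].
$$

This is (4) on $\{0,1\}\times\Omega^2$, with

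$$
a=\tfrac1{\sqrt2}(-1)^{rX_1}a_1a_2,\qquad X=U,\qquad Y=(Y_1,Y_2),\qquad T=(r,T_1,T_2).
$$

Under $a^2$, the label $r$ is a fair bit independent of both copies. Hence $(\mathsf V_0,\mathsf Q_1)$ is matched, which completes the induction.

We now compute $F(\mathsf Q)$ for any matched pair $(\mathsf V,\mathsf Q)$. By (4), $\mathsf Q(s)$ is block diagonal, with one block for each value $(y,t)$ of $(Y,T)$. That block is $v_sv_s^{\mathsf T}$, where $v_s$ is the restriction of $(-1)^{sX}a$ to $\{Y=y,T=t\}$. On a nonzero block, $\sqrt{\mathsf Q(0)}\sqrt{\mathsf Q(1)}$ equals

$$
\frac{v_0v_0^{\mathsf T}}{|v_0|}\,\frac{v_1v_1^{\mathsf T}}{|v_1|}=\langle v_0,v_1\rangle\,\frac{v_0v_1^{\mathsf T}}{|v_0||v_1|}.
$$

So each block contributes to the trace norm the amount

$$
|\langle v_0,v_1\rangle|=\Big|\sum_{\omega:\,Y=y,\,T=t}(-1)^Xa^2\Big|=\mathbb P[T=t]\cdot\tfrac12\big|\mathsf V(y|0)-\mathsf V(y|1)\big|.
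$$

Summing over $(y,t)$ gives $F(\mathsf Q)=\delta(\mathsf V)$. ∎

### B. The condition for alignment

**Theorem III.4 (Alignment from level $k$; [2, Thm. III.10]).** *Let $\mathsf W$ and $\mathsf V$ be binary-input DMCs and let $k\ge0$ be an integer. Suppose that*

$$
F(\mathsf W_b)+F\big((\mathsf V^{\mathsf c})_{\bar b}\big)\le1\qquad\text{for all }b\in\{0,1\}^k.\tag{5}
$$

*Then $Z(\mathsf W_d)\le Z(\mathsf V_d)$ for every binary string $d$. In particular, for every $\varepsilon\in(0,1)$ and every $n=2^\ell$,*

$$
\mathcal R_\varepsilon^n(\mathsf W)\subseteq\mathcal R_\varepsilon^n(\mathsf V)\qquad\text{and}\qquad\mathcal D_\varepsilon^n(\mathsf V)\subseteq\mathcal D_\varepsilon^n(\mathsf W).
$$

*Proof.* By Proposition III.3, condition (5) says exactly that

$$
Z(\mathsf W_b)\le e(\mathsf V_b)\qquad\text{for all }b\in\{0,1\}^k.\tag{6}
$$

Repeated use of Proposition III.1 gives $Z(\mathsf W_d)\le e(\mathsf V_d)\le Z(\mathsf V_d)$ for every $d$ of length at least $k$. For shorter strings, use downward induction on the length: $Z(\mathsf W_d)^2=Z(\mathsf W_{d1})\le Z(\mathsf V_{d1})=Z(\mathsf V_d)^2$. ∎

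**Remark III.5 (Non-uniform inputs).** The only normalization used above is $\sum_{x,y}\mathsf W(y|x)=2$, and likewise for $\mathsf V$. We may therefore replace each channel by twice a joint distribution of input and output, in (3) as well as elsewhere. The theorem then holds for arbitrary input distributions, with $Z(X|Y)=2\sum_y\sqrt{P_{XY}(0,y)P_{XY}(1,y)}$ as the Bhattacharyya parameter.

**Remark III.6 (Nonalignment).** The companion result [2, Thm. III.4] already has a short classical proof, which we recall. Let $I$ denote the symmetric capacity. For fixed $\varepsilon$, the polarization theorem [1] states that $|\mathcal D_\varepsilon^n(\mathsf W)|/n\to I(\mathsf W)$ and $|\mathcal R_\varepsilon^n(\mathsf W)|/n\to1-I(\mathsf W)$. Counting among the $2^{-k}n$ indices with prefix $b\in\{0,1\}^k$ gives

$$
|\mathcal R_\varepsilon^n(\mathsf W)\cap\mathcal D_\varepsilon^n(\mathsf V)|\ge2^{-k}n\,\big(I(\mathsf V_b)-I(\mathsf W_b)\big)-o(n).
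$$

The intersection thus has linear size whenever $I(\mathsf V_b)>I(\mathsf W_b)$ for some $b$. The arXiv version of [2] also allows equality in this hypothesis, but the case $\mathsf W=\mathsf V$, $\varepsilon<\frac12$ shows that equality does not suffice.

## IV. Applications

Once the condition is written as (6), it can be evaluated from transition probabilities alone. It can also be relaxed, by replacing the minimum in $e$ with the harmonic mean. Omitting outputs that never occur, put

$$
h(\mathsf V)=\sum_y\frac{2\,\mathsf V(y|0)\mathsf V(y|1)}{\mathsf V(y|0)+\mathsf V(y|1)}
=1-\sum_y\frac{(\mathsf V(y|0)-\mathsf V(y|1))^2}{2\,(\mathsf V(y|0)+\mathsf V(y|1))}.
$$

This is the familiar minimum mean square error for estimating $(-1)^X$ from the output, with $X$ uniform. Term by term, $e(\mathsf V)\le h(\mathsf V)\le Z(\mathsf V)$.

**Proposition IV.1 (A weaker hypothesis).** *The conclusions of Theorem III.4 hold whenever $Z(\mathsf W_b)\le h(\mathsf V_b)$ for all $b\in\{0,1\}^k$.*

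*Proof.* It suffices to show that $h(\mathsf V_j)\ge f_j(h(\mathsf V))$, since $h$ can then replace $e$ in the argument following (6). Use the table in the proof of Proposition III.1, now for $\mathsf V$. The first row has sum $\frac12(p_1+q_1)(p_2+q_2)$ and difference $\frac12(p_1-q_1)(p_2-q_2)$. Hence $1-h(\mathsf V_0)=(1-h(\mathsf V))^2$.

If $p_1q_1p_2q_2>0$, the other two rows contribute to $h(\mathsf V_1)$ the amount

$$
p_1q_1p_2q_2\left(\frac1{p_1p_2+q_1q_2}+\frac1{q_1p_2+p_1q_2}\right)\ge\frac{2p_1q_1}{p_1+q_1}\cdot\frac{2p_2q_2}{p_2+q_2},
$$

by the inequality $\frac1u+\frac1v\ge\frac4{u+v}$. Otherwise the right-hand side vanishes and is trivially a lower bound on their contribution. Summing gives $h(\mathsf V_1)\ge h(\mathsf V)^2$. ∎

**Example IV.2 (BSC/BEC broadcast channel).** Write $\mathrm{BSC}$ and $\mathrm{BEC}$ for the binary symmetric and erasure channels. Following [2], let $\mathsf W=\mathrm{BSC}(\alpha)\circ\mathrm{BSC}(\gamma)$ and $\mathsf V=\mathrm{BEC}(\beta)\circ\mathrm{BSC}(\gamma)$, with $\alpha,\gamma\in[0,\frac12]$. Then

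$$
Z(\mathsf W)=\sqrt{1-(1-2\alpha)^2(1-2\gamma)^2},
$$

$$
e(\mathsf V)=1-(1-\beta)(1-2\gamma),\qquad h(\mathsf V)=1-(1-\beta)(1-2\gamma)^2.
$$

Take $\alpha=0$ and $\gamma=\frac15$. Condition (5) holds at level 0 for $\beta\ge\frac23$, and the level 2 computation in [2, Fig. 4(b)] lowers this threshold to about $0.556$. Proposition IV.1 gives alignment for all $\beta\ge\frac49$ already at level 0.

## V. Conclusion

The alignment condition of Renes, Sutter and Hassani is equivalent to the classical inequalities $Z(\mathsf W_b)\le e(\mathsf V_b)$. These imply alignment because the same two increasing maps bound the evolution of $Z$ from above and that of $e$ from below. The counterpart needs attention only because it appears in the original statement, and its matrix entries suffice to eliminate it.

Our computation relies on $\mathsf V$ being classical, which is what makes the blocks in (4) rank one. We do not address the separate results of [2] on entanglement assistance for general quantum channels.
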